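\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}

\title{A martingale proof of the stability of outliers\\ for deformed i.i.d.\ random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
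Let $A$ be a deterministic $N\times N$ matrix, possibly non-normal and of full rank, and let $Y$ have i.i.d.\ centered entries with variance $1/N$. Under a fourth moment assumption, Bordenave and Capitaine gave a condition ensuring that, almost surely for large $N$, the matrices $A$ and $A+\sigma Y$ have equally many eigenvalues in a compact set disjoint from the limiting spectrum. We give a short and elementary proof of their theorem in its full generality. The columns of $Y$ are added to $A$ one at a time. Along this process, the resolvent $G$ and an explicit multiple of $GG^*$ are approximate martingales, and Rosenthal's inequality shows that their entries hardly move.
\end{abstract}

\section{Introduction}

\subsection{An eigenvalue inside a ring}

Let $U_N$ be the matrix of a cyclic permutation of $N$ points, let $Y_N$ have i.i.d.\ centered Gaussian entries with variance $1/N$, and take $0<\sigma<1$. The eigenvalues of $U_N$ lie on the unit circle, while those of $U_N+\sigma Y_N$ spread over the ring $\{1-\sigma^2\le |z|^2\le 1+\sigma^2\}$. Now replace $U_N$ by
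$$
A_N=\begin{pmatrix}\lambda&0\\0&U_{N-1}\end{pmatrix},
$$
where $\lambda$ is off the ring, for instance in its hole. Bordenave and Capitaine \cite{BC} proved that exactly one eigenvalue of $A_N+\sigma Y_N$ stays away from the ring, and that it converges to $\lambda$.

Operator norms do not explain this. Since $\|Y_N\|$ is close to $2$, the criterion $\sigma\|Y_N\|\|(z-U_N)^{-1}\|<1$ covers only the points at distance more than $2\sigma$ from the circle, whereas the width of the ring is of order $\sigma^2$. The relevant norm is the normalized Hilbert--Schmidt norm
$$
\|T\|_{\hs}=\Big(\frac1N\Tr\, TT^*\Big)^{1/2}\le \|T\|.
$$
Indeed $\|(z-U_N)^{-1}\|_{\hs}^2\to |1-|z|^2|^{-1}$ for $|z|\neq1$, so that $z$ is off the ring precisely when the limit of $\sigma\|(z-U_N)^{-1}\|_{\hs}$ is less than $1$. In this note we derive the main theorem of \cite{BC} directly from an inequality of this type.

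\subsection{The model}

We write $\mu_T$ for the empirical measure of the eigenvalues of a matrix $T$, and $z-T$ for $zI_N-T$. Eigenvalues are counted with algebraic multiplicity. Fix $\sigma>0$ and set
$$
M_N=A_N+\sigma Y_N,\qquad Y_N=\frac1{\sqrt N}(X_{ij})_{1\le i,j\le N},\qquad A_N=A'_N+A''_N,
$$
where $A'_N,A''_N\in\dC^{N\times N}$ are deterministic. The assumptions and their labels are those of \cite{BC}.
\begin{enumerate}
\item[(X1)] The complex variables $(X_{ij})_{i,j\ge1}$ are i.i.d., centered, and $\dE|X_{11}|^2=1$.
\item[(X2)] $\dE|X_{11}|^4<\infty$.
\item[(A1')] $L=\sup_N(\|A'_N\|+\|A''_N\|)$ is finite.
\item[(A2)] For each $z\in\dC$, the measures $\mu_{(z-A_N)(z-A_N)^*}$ have a weak limit $\nu_z$.
\end{enumerate}

The next assumption involves two limit measures. Under (X1), (A1') and (A2), the measures $\mu_{M_N}$ and $\mu_{(z-M_N)(z-M_N)^*}$ converge weakly, almost surely, to deterministic probability measures $\beta$ and $\mu_z$; see Tao and Vu \cite{TV} and Dozier and Silverstein \cite{DS}. The measure $\mu_z$ is identified in \cite[Theorem 1.1]{DS} through its Stieltjes transform $m(w)=\int(t-w)^{-1}d\mu_z(t)$, which solves
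\begin{equation}\label{eq:DS}
\frac{m(w)}{1+\sigma^2m(w)}=\int\frac{d\nu_z(t)}{t-w(1+\sigma^2m(w))^2},\qquad \Im w>0.
\end{equation}
Given a set $\Gamma\subset\dC$ and an integer $r\ge0$, we further assume the following.
\begin{enumerate}
\item[(A3)] $\supp(\beta)=\{z\in\dC:0\in\supp(\mu_z)\}$.
\item[(A4)] The rank of $A''_N$ is $r$. For each $z\in\Gamma$ there is $\gamma_z>0$ such that, for $N$ large, all singular values of $z-A'_N$ exceed $\gamma_z$.
\end{enumerate}

\subsection{Stability of the outliers}

The following statement is \cite[Theorem 1.3]{BC}. There the boundary of $\Gamma$ is also assumed to be continuous, which we shall not need.

\begin{theorem}\label{th:main}
Let $\Gamma\subset\dC\setminus\supp(\beta)$ be compact, and assume (X1), (X2), (A1') and (A2)--(A4). Suppose that there is $\veps>0$ such that, for $N$ large,
\begin{equation}\label{eq:ratio}
\min_{z\in\partial\Gamma}\left|\frac{\det(z-A_N)}{\det(z-A'_N)}\right|\ge\veps .
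\end{equation}
Then almost surely, for $N$ large, $M_N$ and $A_N$ have the same number of eigenvalues in $\Gamma$.
\end{theorem}

We also obtain its companion \cite[Theorem 1.4]{BC}.

\begin{theorem}\label{th:noout}
Assume (X1), (X2), (A1') and (A2)--(A4), with $A''_N=0$.
\begin{enumerate}[(i)]
\item If $\Gamma\subset\dC\setminus\supp(\beta)$ is compact, then almost surely, for $N$ large, $\Gamma$ contains no eigenvalue of $M_N$.
\item If $\Gamma=\dC\setminus\supp(\beta)$ and $\veps>0$, then almost surely, for $N$ large, every eigenvalue of $M_N$ is within distance $\veps$ of $\supp(\beta)$.
\end{enumerate}
\end{theorem}

Both results come from a comparison of the resolvents
$$
R'_N(z)=(z-A'_N)^{-1}\quad\hbox{and}\quad R_N(z)=(z-M'_N)^{-1},\qquad\hbox{where } M'_N=A'_N+\sigma Y_N,
$$
in which no limit measure appears.

\begin{theorem}\label{th:res}
Assume (X1) and (X2). Let $\Gamma_N\subset\{|z|\le N\}$ be deterministic sets. Suppose that there are $K>0$ and $0<\theta<1$ such that, for $N$ large and all $z\in\Gamma_N$, the matrix $z-A'_N$ is invertible and
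\begin{equation}\label{eq:H}
\|R'_N(z)\|\le K,\qquad \sigma\|R'_N(z)\|_{\hs}\le\theta .
\end{equation}
Then almost surely, for $N$ large, $M'_N$ has no eigenvalue in $\Gamma_N$. Moreover, for any deterministic unit vectors $u_N,v_N\in\dC^N$, almost surely,
$$
\sup_{z\in\Gamma_N}\big|u_N^*\big(R_N(z)-R'_N(z)\big)v_N\big|\to0 .
$$
\end{theorem}

Here is the idea of the proof, for $\sigma=1$. Let $G_j$ be the resolvent at $z$ after the first $j$ columns of $Y_N$ have been added to $A'_N$, and let $W_j=G_jG_j^*$. As long as the rows of $G_{j-1}$ have bounded length, the next column is very unlikely to destroy invertibility. The Sherman--Morrison formula shows that, given the first $j-1$ columns, the mean increment of $G_j$ is negligible, while that of $W_j$ is about
$$
\frac1N\,(e_j^*W_{j-1}e_j)\,W_{j-1}.
$$
The matrix $W_j$ should therefore stay proportional to $W_0$. Solving for the factor gives
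$$
W_j\approx \frac{W_0}{q_j},\qquad q_j=1-\frac1N\sum_{\ell\le j}e_\ell^*W_0e_\ell .
$$
Since $q_N=1-\|R'_N(z)\|_{\hs}^2$, condition \eqref{eq:H} says that the columns run out before the rows blow up. Proposition \ref{prop:key} makes this computation rigorous.

\subsection{Discussion and earlier work}

The case $A'_N=0$ is due to Tao \cite{Tao}. For general $A'_N$, the proof in \cite{BC} has three stages. First, the least singular value of $z-M'_N$ is bounded below by means of the theorems of Bai and Silverstein \cite{BS} and Capitaine \cite{Cap} on the gaps in the spectrum of information-plus-noise matrices. This bound is then applied to a family of noise levels in order to justify the expansion of $R_N$ in powers of $R'_NY_N$. Finally, the terms of the expansion are shown to vanish through the Bai--Yin theorem, a logarithmic Sobolev inequality and a graph counting argument. Here one martingale estimate replaces all three stages. Apart from textbook facts, the proof of Theorem \ref{th:res} uses only Rosenthal's inequality. Equation \eqref{eq:DS} serves once, to translate assumption (A3) into \eqref{eq:H}.

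Later work has gone further than \cite{BC} in several directions. Belinschi, Bordenave, Capitaine and C\'ebron \cite{BBCC} treat polynomials in i.i.d.\ and deterministic matrices. Alt and Kr\"uger \cite{AK} exclude outliers for diagonal deformations of matrices with a variance profile. Campbell, Cipolloni, Erd\H{o}s and Ji \cite{CCEJ} exclude them down to the optimal scale when all moments are finite. These papers also rest on the spectral analysis of an associated Hermitian matrix. The characteristic polynomial method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} avoids this analysis, and Han \cite{Han} has applied it to a class of deformations of bounded rank. These last two works need only two moments, but their conclusions hold in probability and correspond to $A'_N=0$.

Several of our ingredients are borrowed. The threshold in \eqref{eq:H} is that of \cite[Proposition 1.2]{BC}, whose easy direction we reprove in Lemma \ref{le:H}. The passage from Theorem \ref{th:res} to Theorem \ref{th:main} is the determinant argument of \cite{BGN,Tao,BC}. Keeping eigenvalues away from a point by following a resolvent through rank-one updates is the idea of Batson, Spielman and Srivastava \cite{BSS}, applied to covariance matrices in \cite{SV,CT}. Compensating the drift of a resolvent and estimating the remaining martingale is the principle of the random characteristics of von Soosten and Warzel \cite{vSW}. For the Ginibre ensemble, related multiplicative recursions along the columns of the Schur form appear in \cite{BD,DFT}. Conditioning on the large entries is a standard device for Wigner matrices with few moments; see Lee and Yin \cite{LY}. What we have not seen elsewhere is the use of the pair $(G_j,q_jG_jG_j^*)$, whose evolution closes on itself.

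Our argument gives only $\|R_N(z)\|=O(\sqrt N)$, where the intermediate result \cite[Proposition 3.1]{BC} gives $O(1)$. The weaker bound suffices because our exceptional probabilities are small enough for a union bound over a net of polynomial size. We do not revisit the results of \cite{BC} on fluctuations and unstable outliers.

Section \ref{sec:prelim} recalls two inequalities and derives \eqref{eq:H} from the assumptions. Section \ref{sec:key} contains the martingale estimate. Theorems \ref{th:res} and \ref{th:noout} are proved in Section \ref{sec:noout}, and Theorem \ref{th:main} in Section \ref{sec:main}.

\section{Preliminaries on perturbations, martingales and the limit support}\label{sec:prelim}

\subsection{Two classical inequalities}

If $\|T^{-1}\|\le K$ and $\|H\|\le1/(2K)$, the Neumann series shows that $T+H$ is invertible, with
\begin{equation}\label{eq:pert}
\|(T+H)^{-1}-T^{-1}\|_{\hs}\le\|(T+H)^{-1}-T^{-1}\|\le2K^2\|H\|.
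\end{equation}

Let $p\ge2$ and let $\|\cdot\|_p$ denote the $L^p$ norm of a random variable. Let $d_1,\dots,d_n\in L^p$ be complex variables adapted to a filtration $(\cF_j)_{j\ge0}$, and put $\dE_j=\dE[\,\cdot\,|\cF_j]$. Rosenthal's inequality (see \cite{Bur} or \cite[Theorem 2.12]{HH}) states that, if $\dE_{j-1}d_j=0$ for all $j$,
$$
\dE\Big|\sum_jd_j\Big|^p\le C_p\,\dE\Big(\sum_j\dE_{j-1}|d_j|^2\Big)^{p/2}+C_p\sum_j\dE|d_j|^p,
$$
where $C_p$ depends only on $p$. For a general adapted sequence, we apply it to $d_j-\dE_{j-1}d_j$ and use the triangle inequality. With another constant $C_p$, this gives
\begin{equation}\label{eq:ros}
\Big\|\sum_jd_j\Big\|_p\le\sum_j\|\dE_{j-1}d_j\|_p+C_p\Big(\sum_j\big\|\dE_{j-1}|d_j|^2\big\|_{p/2}\Big)^{1/2}+C_p\Big(\sum_j\dE|d_j|^p\Big)^{1/p}.
\end{equation}

\subsection{The resolvent of $A'_N$ outside the limit support}

\begin{lemma}\label{le:H}
Let $\Gamma\subset\dC\setminus\supp(\beta)$ be compact, and assume (X1), (A1') and (A2)--(A4). Then there are $K>0$ and $0<\theta<1$ such that \eqref{eq:H} holds for $N$ large and all $z\in\Gamma$.
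\end{lemma}

\begin{proof}
Fix $z\in\Gamma$. By (A4), $\|R'_N(z)\|\le1/\gamma_z$ for $N$ large. By interlacing, the empirical distribution functions of the singular values of $z-A_N$ and $z-A'_N$ differ by at most $r/N$. Hence $\mu_{(z-A'_N)(z-A'_N)^*}$ converges weakly to $\nu_z$. For $N$ large these measures are carried by $[\gamma_z^2,\infty)$. So is $\nu_z$, and
$$
\|R'_N(z)\|_{\hs}^2\to\int t^{-1}d\nu_z(t).
$$
By (A3), $0\notin\supp(\mu_z)$, so that $m(w)\to m_0=\int t^{-1}d\mu_z(t)\in(0,\infty)$ as $w\to0$. Letting $w\to0$ in \eqref{eq:DS}, we find
$$
\sigma^2\int t^{-1}d\nu_z(t)=\frac{\sigma^2m_0}{1+\sigma^2m_0}<1 .
$$
Thus \eqref{eq:H} holds at $z$ for $N$ large, with constants depending on $z$. By \eqref{eq:pert}, it holds with slightly larger constants on a disc around $z$ whose radius does not depend on $N$. Finitely many of these discs cover $\Gamma$.
\end{proof}

\section{Adding the columns one at a time}\label{sec:key}

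From now on we set
$$
\eta=N^{-1/6}.
$$
In this section, $Y$ is any $N\times N$ random matrix with independent centered entries such that
\begin{equation}\label{eq:Y}
|Y_{ij}|\le2\eta,\qquad \dE|Y_{ij}|^2\le\frac1N,\qquad\sum_{i,j}\Big(\frac1N-\dE|Y_{ij}|^2\Big)\le\eta .
\end{equation}
The last condition leaves room for the few entries that truncation will set to zero.

\begin{proposition}\label{prop:key}
Let $K>0$ and $0<\theta<1$. There is $C=C(K,\theta)$ with the following property. Let $Y$ be as above, let $D$ be a deterministic invertible matrix with $\|D^{-1}\|\le K$ and $\|D^{-1}\|_{\hs}\le\theta$, and let $u_0,v_0$ be deterministic unit vectors. Then, with probability at least $1-CN^{-8}$, the matrix $D-Y$ is invertible and
$$
\|(D-Y)^{-1}\|\le C\sqrt N,\qquad\big|u_0^*\big((D-Y)^{-1}-D^{-1}\big)v_0\big|\le N^{-1/7}.
$$
\end{proposition}

\begin{proof}
We write $T(u,v)=u^*Tv$ and $\cU=\{e_1,\dots,e_N,u_0,v_0\}$, where $(e_j)$ is the canonical basis. We fix a large exponent, say $p=500$. The constants $C$, and those implied by $O(\cdot)$, depend only on $K$ and $\theta$.

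Let $y_j$ be the $j$-th column of $Y$, let $\cF_j$ be generated by $y_1,\dots,y_j$, and set $\delta_j=\sum_i(1/N-\dE|Y_{ij}|^2)$. Thus $\sum_j\delta_j\le\eta$. For $\cF_{j-1}$-measurable row vectors $a,b$ of length $O(1)$ and for $2\le k\le 2p$,
\begin{equation}\label{eq:lin}
\dE_{j-1}\,ay_j=0,\qquad\dE_{j-1}\,ay_j\,\overline{by_j}=\frac{ab^*}N+O(\delta_j),\qquad\dE_{j-1}|ay_j|^k=O\Big(\frac{\eta^{k-2}}N\Big).
\end{equation}
The first two relations are immediate. For the third, Rosenthal's inequality gives the bound $CN^{-k/2}+C\sum_i|a_i|^k\eta^{k-2}/N$, and $N^{-1/2}\le\eta$.

\medskip
\noindent{\bf Step 1: the stopped process.}
Set $G_0=D^{-1}$ and, for $1\le j\le N$,
\begin{equation}\label{eq:SM}
\xi_j=e_j^*G_{j-1}y_j,\qquad c_j=\frac1{1-\xi_j\IND_{\{|\xi_j|\le1/2\}}},\qquad G_j=G_{j-1}+c_j\,G_{j-1}y_je_j^*G_{j-1}.
\end{equation}
These matrices are always defined, and $|c_j|\le2$, $|c_j-1|\le2|\xi_j|$. If $|\xi_j|\le1/2$ for all $j$, then \eqref{eq:SM} is the Sherman--Morrison formula. In that case, by induction, $D-\sum_{\ell\le j}y_\ell e_\ell^*$ is invertible with inverse $G_j$, and in particular $G_N=(D-Y)^{-1}$. Define
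$$
W_j=G_jG_j^*,\qquad q_j=1-\frac1N\sum_{\ell=1}^jW_0(e_\ell,e_\ell),\qquad Z_j=q_jW_j-W_0 .
$$
We have $Z_0=0$, and the hypothesis $\|D^{-1}\|_{\hs}\le\theta$ gives $1-\theta^2\le q_j\le1$.

Let $\tau$ be the first $j\le N$ such that $Z_j(u,u)>1$ for some $u\in\cU$, with $\tau=N$ if there is none. The event $\{j\le\tau\}$ belongs to $\cF_{j-1}$, and on this event
\begin{equation}\label{eq:rows}
\|u^*G_{j-1}\|^2=W_{j-1}(u,u)\le\frac{K^2+1}{1-\theta^2}\qquad\hbox{for all }u\in\cU .
\end{equation}
In particular, $G_{j-1}(u,v)$ and $W_{j-1}(u,v)$ are then $O(1)$ for all $u,v\in\cU$.

\medskip
\noindent{\bf Step 2: one increment.}
Fix $u,v\in\cU$ and $1\le j\le N$, and work on the event $\{j\le\tau\}$. We abbreviate $G=G_{j-1}$, $W=W_{j-1}$, $e=e_j$, and put $\zeta_u=c_j\,u^*Gy_j$. Since $u^*G_j=u^*G+\zeta_u\,e^*G$, we have
\begin{align}
(G_j-G_{j-1})(u,v)&=\zeta_u\,G(e,v),\label{eq:dG}\\
(Z_j-Z_{j-1})(u,v)&=q_j\Big(\zeta_uW(e,v)+\bar\zeta_vW(u,e)+\zeta_u\bar\zeta_vW(e,e)\Big)-\frac1NW_0(e,e)W(u,v).\label{eq:dZ}
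\end{align}
By \eqref{eq:rows}, we may apply \eqref{eq:lin} to the rows $u^*G$, $v^*G$ and $e^*G$. Both $c_j-1$ and $|c_j|^2-1$ are $O(|e^*Gy_j|)$, so H\"older's inequality yields, for $2\le k\le2p$,
\begin{equation}\label{eq:zeta}
\dE_{j-1}\zeta_u=O\Big(\frac1N\Big),\qquad
\dE_{j-1}\zeta_u\bar\zeta_v=\frac{W(u,v)}N+O\Big(\delta_j+\frac\eta N\Big),\qquad
\dE_{j-1}|\zeta_u|^k=O\Big(\frac{\eta^{k-2}}N\Big).
\end{equation}
Up to an error $O(\delta_j+\eta/N)$, the conditional mean of the last two terms of \eqref{eq:dZ} is therefore
$$
\frac{W(u,v)}N\Big(q_jW(e,e)-W_0(e,e)\Big)=\frac{W(u,v)}N\Big(Z_{j-1}(e,e)+O\Big(\frac1N\Big)\Big).
$$
This is the cancellation for which $q_j$ was chosen.

Let $d_j$ denote either of the increments \eqref{eq:dG}, \eqref{eq:dZ}, and let
$$
\Lambda_j=\eta+|G(e,v)|+|W(e,u)|+|W(e,v)|+|Z_{j-1}(e,e)| .
$$
On $\{j>\tau\}$ we set $d_j=\Lambda_j=0$. Then
\begin{equation}\label{eq:three}
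|\dE_{j-1}d_j|\le C\Big(\frac{\Lambda_j}N+\delta_j\Big),\qquad
\dE_{j-1}|d_j|^2\le C\,\frac{\Lambda_j^2}N,\qquad
\dE_{j-1}|d_j|^p\le C\,\frac{\eta^{p-2}}N .
\end{equation}
The first bound follows from \eqref{eq:zeta} and the cancellation above. For the other two, we estimate each term of \eqref{eq:dG} and \eqref{eq:dZ} separately, using \eqref{eq:zeta} with $k=2,4$ and with $k=p,2p$ respectively.

\medskip
\noindent{\bf Step 3: summing the increments.}
For $0\le n\le N$, set
$$
x_n=\max_{u,v\in\cU}\ \max\Big\{\|(G_{n\wedge\tau}-G_0)(u,v)\|_p,\ \|Z_{n\wedge\tau}(u,v)\|_p\Big\}.
$$
Each random variable in this maximum is of the form $d_1+\dots+d_n$, with $d_j$ as in Step 2. Writing $G_{j-1}=G_0+(G_{j-1}-G_0)$ and $W_{j-1}=(W_0+Z_{j-1})/q_{j-1}$, and recalling that $e_j\in\cU$, we get
$$
\|\Lambda_j\|_p\le C\Big(\eta+x_{j-1}+|G_0(e_j,v)|+|W_0(e_j,u)|+|W_0(e_j,v)|\Big).
$$
Summed over $j$, the squares of the last three terms give $\|G_0v\|^2+\|W_0u\|^2+\|W_0v\|^2=O(1)$. By the Cauchy--Schwarz inequality and $1/N\le\eta^2$, it follows that
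$$
\Big(\frac1N\sum_{j=1}^n\|\Lambda_j\|_p\Big)^2\le\frac1N\sum_{j=1}^n\|\Lambda_j\|_p^2\le C\eta^2+\frac CN\sum_{j=0}^{n-1}x_j^2 .
$$
We now insert \eqref{eq:three} into \eqref{eq:ros}, use $\sum_j\delta_j\le\eta$, and take the maximum over $u,v$. This gives
$$
x_n^2\le C\eta^{2-4/p}+\frac CN\sum_{j=0}^{n-1}x_j^2 .
$$
By induction $x_n^2\le C\eta^{2-4/p}(1+C/N)^n$, and hence $x_N^p=O(\eta^{p-2})$.

\medskip
\noindent{\bf Step 4: removing the stopping time.}
By Markov's inequality and a union bound, we have
\begin{equation}\label{eq:good}
|(G_\tau-G_0)(u,v)|\le N^{-1/7}\quad\hbox{and}\quad|Z_\tau(u,v)|\le N^{-1/7}\qquad\hbox{for all }u,v\in\cU,
\end{equation}
outside an event of probability $O(N^2N^{p/7}\eta^{p-2})=O(N^{7/3-p/42})=O(N^{-8})$. Also, by \eqref{eq:lin} and \eqref{eq:rows},
$$
\dP\big(|\xi_j|>1/2\hbox{ for some }j\le\tau\big)\le2^p\sum_{j=1}^N\dE\big[|\xi_j|^p\IND_{\{j\le\tau\}}\big]=O(\eta^{p-2})=O(N^{-8}).
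$$
Suppose that neither exceptional event occurs. Then $Z_\tau(u,u)\le1$ for all $u\in\cU$, which forces $\tau=N$. Hence $|\xi_j|\le1/2$ for every $j$, and $D-Y$ is invertible with inverse $G_N$. The second estimate of the proposition is now part of \eqref{eq:good}. The first follows from
$$
\|G_N\|^2\le\sum_{i=1}^NW_N(e_i,e_i)\le N\,\frac{K^2+1}{1-\theta^2}.
$$
This proves the proposition.
\end{proof}

\section{No outlier: proof of Theorems \ref{th:res} and \ref{th:noout}}\label{sec:noout}

\subsection{Truncation}

The large entries of $Y_N$ form a matrix of small norm. We condition on them and treat them as part of the deformation.

\begin{lemma}\label{le:trunc}
Assume (X1) and (X2). For $N$ large, there are a $\sigma$-field $\cG_N$, an event $\Omega_N\in\cG_N$, a $\cG_N$-measurable matrix $S_N$ and a number $s_N>0$ such that $Y_N=S_N+s_N\hat Y_N$, where
\begin{enumerate}[(i)]
\item on $\Omega_N$, conditionally on $\cG_N$, the entries of $\hat Y_N$ are independent, centered and satisfy \eqref{eq:Y};
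\item $s_N\to1$ and, almost surely, $\|S_N\|\to0$ and $\Omega_N$ holds for $N$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i,j\le N$, call $X_{ij}$ \emph{large} if $|X_{ij}|>N^{1/3}$, and let $I_{ij}$ be the indicator of this event. By (X2), its probability is $\pi_N=O(N^{-4/3})$. Let $a_N$ and $s_N^2$ be the mean and the variance of $X_{11}$ given that it is not large. Then $|a_N|=|\dE X_{11}I_{11}|/(1-\pi_N)=O(1/N)$ and $s_N\to1$. Let $\cG_N$ be generated by $(I_{ij},I_{ij}X_{ij})_{i,j\le N}$, and set
$$
(S_N)_{ij}=\frac{I_{ij}X_{ij}+(1-I_{ij})a_N}{\sqrt N},\qquad
(\hat Y_N)_{ij}=\frac{(1-I_{ij})(X_{ij}-a_N)}{s_N\sqrt N},\qquad
\Omega_N=\Big\{\sum_{i,j}I_{ij}\le N^{5/6}\Big\}.
$$
Given $\cG_N$, the entries of $\hat Y_N$ are independent and centered, with variances $(1-I_{ij})/N$. They are bounded by $2\eta$ for $N$ large. This proves (i).

If $B$ is binomial with parameters $(n,\pi_N)$ and $k\ge7$ is an integer, then
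$$
\dP(B\ge k)\le\dE\binom B7\Big/\binom k7\le\Big(\frac{7n\pi_N}k\Big)^7 .
$$
Taking $n=N^2$ and $k=\lceil N^{5/6}\rceil$ gives $\dP(\Omega_N^c)=O(N^{-7/6})$. Taking $n=N$ and $k=7$ shows that the probability that some row or column has at least seven large entries is $O(N\cdot N^{-7/3})$. Both bounds are summable. So almost surely, for $N$ large, $\Omega_N$ holds and each row and column has at most six large entries. The norm of a matrix is at most its largest absolute row or column sum, whence
$$
\|S_N\|\le\frac6{\sqrt N}\max_{i,j\le N}|X_{ij}|+\sqrt N|a_N| .
$$
Finally, for every $\veps>0$, (X2) gives
$$
\sum_{i,j\ge1}\dP\big(|X_{ij}|^2>\veps\max(i,j)\big)\le\sum_{n\ge1}2n\,\dP(|X_{11}|^2>\veps n)<\infty .
$$
By the Borel--Cantelli lemma, $\max_{i,j\le N}|X_{ij}|=o(\sqrt N)$ almost surely, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:res}}

Here the constants depend only on $K,\theta,\sigma$. Let $\cN_N$ be a maximal $N^{-2}$-separated subset of $\Gamma_N$. It has $O(N^6)$ points. With the notation of Lemma \ref{le:trunc}, we have
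$$
z-M'_N=\sigma s_N\big(D_N(z)-\hat Y_N\big),\qquad\hbox{where } D_N(z)=\frac{z-A'_N-\sigma S_N}{\sigma s_N}.
$$
Set $\rho_N=\|S_N\|+|s_N-1|$. By \eqref{eq:H} and \eqref{eq:pert}, there is a constant $\rho>0$ such that, if $\rho_N\le\rho$, then for all $z\in\Gamma_N$ the matrix $D_N(z)$ is invertible and
\begin{equation}\label{eq:Dinv}
\|D_N(z)^{-1}-\sigma R'_N(z)\|\le C\rho_N\le\frac{1-\theta}2 .
\end{equation}
In that case $\|D_N(z)^{-1}\|\le\sigma K+1$ and $\|D_N(z)^{-1}\|_{\hs}\le(1+\theta)/2$.

The matrices $D_N(z)$ and the event $\Omega_N\cap\{\rho_N\le\rho\}$ are $\cG_N$-measurable. On this event we apply Proposition \ref{prop:key}, conditionally on $\cG_N$, to $D_N(z)$, $\hat Y_N$, $u_N$ and $v_N$. The probability that the event holds and the conclusion fails for some $z\in\cN_N$ is $O(N^6N^{-8})$, which is summable. By Lemma \ref{le:trunc}(ii) and \eqref{eq:Dinv}, almost surely, for $N$ large and all $z\in\cN_N$, the resolvent $R_N(z)$ exists and
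$$
\|R_N(z)\|\le C\sqrt N,\qquad\big|u_N^*\big(R_N(z)-R'_N(z)\big)v_N\big|\le C(N^{-1/7}+\rho_N).
$$
Every $w\in\Gamma_N$ is within $N^{-2}$ of some $z\in\cN_N$. By \eqref{eq:pert}, $R_N(w)$ exists too, and
$$
\|R_N(w)-R_N(z)\|+\|R'_N(w)-R'_N(z)\|\le C/N .
$$
Since $\rho_N\to0$ almost surely, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th:noout}}

Here $M_N=M'_N$. Part (i) is Lemma \ref{le:H} combined with Theorem \ref{th:res}. For (ii), take
$$
\Gamma_N=\{z:\ |z|\le N,\ \dist(z,\supp(\beta))\ge\veps\}.
$$
Lemma \ref{le:H} gives \eqref{eq:H} on the compact set $\{|z|\le L+2\sigma,\ \dist(z,\supp(\beta))\ge\veps\}$. If $|z|>L+2\sigma$, then $\sigma\|R'_N(z)\|\le1/2$. Hence Theorem \ref{th:res} applies to $\Gamma_N$. By the strong law of large numbers, $\|Y_N\|^2\le N^{-1}\sum_{i,j\le N}|X_{ij}|^2=O(N)$ almost surely. So for $N$ large, $M_N$ has no eigenvalue of modulus greater than $N$ either. \qed

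\section{Stable outliers: proof of Theorem \ref{th:main}}\label{sec:main}

By Lemma \ref{le:H}, Theorem \ref{th:res} applies with $\Gamma_N=\Gamma$. Thus almost surely, for $N$ large, neither $A'_N$ nor $M'_N$ has an eigenvalue in $\Gamma$. This settles the case $r=0$.

For $r\ge1$, the singular value decomposition gives $A''_N=P_NQ_N$ with $P_N\in\dC^{N\times r}$, $Q_N\in\dC^{r\times N}$, $\|P_N\|\le L$ and $\|Q_N\|\le1$. By the identity $\det(I-BB')=\det(I-B'B)$, for $z\in\Gamma$,
\begin{align*}
f_N(z)&:=\frac{\det(z-M_N)}{\det(z-M'_N)}=\det\big(I_r-Q_NR_N(z)P_N\big),\\
h_N(z)&:=\frac{\det(z-A_N)}{\det(z-A'_N)}=\det\big(I_r-Q_NR'_N(z)P_N\big).
\end{align*}
We have $\|Q_NR'_N(z)P_N\|\le KL$. By Theorem \ref{th:res}, each of the $r^2$ entries of $Q_N(R_N(z)-R'_N(z))P_N$ tends to $0$ uniformly on $\Gamma$, almost surely. The determinant is uniformly continuous on bounded sets of $r\times r$ matrices. Therefore almost surely, for $N$ large,
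\begin{equation}\label{eq:close}
\sup_{z\in\Gamma}|f_N(z)-h_N(z)|<\veps .
\end{equation}

We conclude with Rouch\'e's argument, in a form which requires nothing of $\partial\Gamma$. For $0\le t\le1$, the polynomial
$$
\chi_t(z)=(1-t)\det(z-A_N)\det(z-M'_N)+t\det(z-M_N)\det(z-A'_N)
$$
is monic of degree $2N$, so its roots depend continuously on $t$. On $\Gamma$, it is the product of the non-vanishing function $\det(z-A'_N)\det(z-M'_N)$ and of $h_N+t(f_N-h_N)$. By \eqref{eq:ratio} and \eqref{eq:close}, it has no root on $\partial\Gamma$. The number of its roots in $\Gamma$ is thus independent of $t$. At $t=0$ these roots are the eigenvalues of $A_N$ in $\Gamma$, and at $t=1$ they are those of $M_N$. \qed

\end{document}
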